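\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\uo}{\underline{\omega}}
\newcommand{\bo}{{\boldsymbol{\omega}}}
\newcommand{\br}{\langle\bo\rangle}
\newcommand{\ab}{{\boldsymbol{\alpha}}}
\newcommand{\pa}{\partial}
\newcommand{\cC}{\mathcal{C}}

\title{\bf A Short Proof of Wellposedness for Rough Differential Equations
with Path Dependent Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Keller and Zhang on rough differential
equations whose coefficients depend on the driving path. The proof rests on
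one a priori estimate, written for a pair of paths in a norm that divides
their difference by a number $\e$. When $\e$ is taken to be the distance
between the two paths, this estimate yields existence, uniqueness and
Lipschitz dependence on the data. The hypotheses are weaker than the original
ones.
\end{abstract}

\noindent{\bf Key words:} Rough path, rough differential equations, path
derivatives, path dependent coefficients, Milstein scheme

\noindent{\bf AMS 2020 subject classifications:} 60L20, 60H10

\section{Introduction}

The rough path theory of Lyons \cite{Lyons} solves differential equations
driven by irregular signals one path at a time. If it is to cover stochastic
equations with random coefficients, the coefficients must be allowed to be as
irregular in time as the signal. For this purpose Keller and Zhang \cite{KZ},
building on the controlled paths of Gubinelli \cite{Gubinelli}, studied the
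rough differential equation (RDE)
\begin{equation}\label{RDE}
\theta_t=y_0+\int_0^t g(s,\theta_s)\,d\bo_s+\int_0^t f(s,\theta_s)\,d\br_s,
\qquad 0\le t\le T.
\end{equation}
Here $\bo$ is a rough path, not necessarily geometric, and $\br$ is its
bracket. In the time variable, $g$ is controlled by $\om$ and $f$ is only
H\"older continuous. Their central result, \cite[Theorem 4.2]{KZ}, states that
\eqref{RDE} has a unique solution and bounds this solution in terms of the
data. The goal of this paper is a simpler proof of that theorem. The stability
result \cite[Theorem 4.3]{KZ} will follow from the same lemmas.

The existing arguments are of two kinds. The proof in \cite{KZ} is a fixed
point argument in the manner of Friz and Hairer \cite{FH}. It needs estimates
for two integrals and two compositions, a second version of each for
differences, an invariant ball, and the patching of local solutions. Fixed
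points are also used by Friz, Hocquet and L\^e \cite{FHL} for controlled vector
fields and by Li and Gao \cite{LG} for controlled drivers; see Hao and L\^e
\cite{HL} for other time dependent coefficients. The second kind of argument,
developed for autonomous equations, is due to Davie \cite{Davie}. He bounds the
Milstein scheme by a bootstrap on short intervals, applies this bound to the
differentiated system to control the dependence on the initial point, and then
compares a solution with a family of schemes restarted along it. Bailleul
\cite{Bailleul} and Brault and Lejay \cite{BL2} likewise rely on uniform
Lipschitz bounds for long compositions of one-step maps. In both kinds of
proof, bounding one path is the easier part, and comparing two paths calls for
further estimates or further constructions.

We obtain the comparison from the bound by a change of norm. Measure a pair of
vectors $a=(a^1,a^2)$ by
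\[
|a|_\e:=\max(|a^1|,|a^2|)+\frac{|a^1-a^2|}{\e}.
\]
The a priori bound $|x_t-x_s|\le C(t-s)^\alpha$ for an approximate solution
uses only the triangle inequality, the inequality $|ab|\le C|a||b|$, and the
boundedness of the coefficients. All three remain true in $|\cdot|_\e$,
uniformly in $\e$, for two paths that stay within distance $\e$. We may
therefore take $\e$ to be their maximal distance on $[0,t]$. For two solutions
of the same equation the a priori bound then gives
\[
\e\le |x^1_0-x^2_0|+Ct^\alpha\e,
\]
which implies uniqueness. If small errors are allowed at each step, the same
inequality shows that the Milstein approximations form a Cauchy sequence. The
proof thus consists of one Taylor expansion, one linear recursion and this
choice of $\e$. It uses no fixed point theorem, compactness, differentiated
equation or composition of flows, and no estimate has to be redone for
differences.

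Several ingredients are borrowed. The scheme, the description of solutions by
a local expansion, the identity \eqref{delta} and the induction by halving come
from Davie \cite{Davie}; see also Caravenna, Gubinelli and Zambotti \cite{CGZ}.
Deriving a Lipschitz estimate from a bound for an enlarged system is also an
old idea. Davie adjoins the derivative in the initial point, and Lyons adjoins
a rescaled difference of Picard iterates, see \cite{Lyons} and
\cite[Chapter 5]{LCL}. Brault and Lejay \cite{BL3} apply to RDEs the classical
principle that consistency and stability imply convergence. What we add is the
use of $|\cdot|_\e$, with $\e$ the unknown distance, which makes consistency
and stability two cases of one estimate.

Section 2 recalls the setting and compares our hypotheses with those of
\cite{KZ}. Section 3 contains the estimates, and Section 4 deduces the
theorems. We use the following notation.

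\medskip
$\bullet$ $T>0$ is fixed and $E$ is a Euclidean space. As in \cite{KZ},
$\ab=(\alpha,\beta)$ with $\frac13<\alpha<\frac12$ and
$1-2\alpha<\beta\le\alpha$. We put $\gamma:=2\alpha+\beta>1$.

$\bullet$ $\varphi_t(y):=\varphi(t,y)$, and
$\varphi_{s,t}:=\varphi_t-\varphi_s$ for a function of one time variable. For
increments and for functions of two times,
$\|\varphi\|_\lambda:=\sup_{s<t}|\varphi_{s,t}|/(t-s)^\lambda$,
$0<\lambda<1$.

$\bullet$ When times $s<t$ are under discussion, $h:=t-s$.

$\bullet$ $g_t(y)\in L(\R^d,E)$ and $f_t(y)\in L(\R^{d\times d},E)$. A map
$A\in L(\R^d,L(\R^d,E))$ acts on matrices by $A(vw^*):=(Av)w$, where $^*$
denotes the transpose.

$\bullet$ $C$ is a constant, varying from line to line, that depends only on
$\ab$, $T$, the dimensions and the number $M$ in Assumption \ref{A}. Constants
implied by $O(\cdot)$ may also depend on the paths considered.

\section{Rough integration and the coefficients}

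\subsection{Rough paths and path derivatives}

A rough path $\bo=(\om,\uo)$ consists of continuous maps $\om_t\in\R^d$ and
$\uo_{s,t}\in\R^{d\times d}$ with
$\|\bo\|_\alpha:=\|\om\|_\alpha+\|\uo\|_{2\alpha}<\infty$ that satisfy Chen's
relation
\begin{equation}\label{Chen}
\uo_{s,t}=\uo_{s,u}+\uo_{u,t}+\om_{s,u}\om_{u,t}^*,\qquad s<u<t.
\end{equation}
By \eqref{Chen}, the symmetric matrices
$\br_{s,t}:=\om_{s,t}\om_{s,t}^*-\uo_{s,t}-\uo_{s,t}^*$ are the increments of
a path, the bracket.

A path $\eta$ is \emph{controlled}, with path derivative $\pa_\om\eta$, if
\[
\|\eta\|_{\om,\ab}:=\|\pa_\om\eta\|_\beta+\|R^\eta\|_{\alpha+\beta}<\infty,
\qquad\text{where}\quad R^\eta_{s,t}:=\eta_{s,t}-\pa_\om\eta_s\,\om_{s,t}.
\]
For paths $\eta^1,\eta^2$ controlled by $\om^1,\om^2$ respectively, put
\[
d_\ab(\eta^1,\eta^2):=\|\pa_{\om^1}\eta^1-\pa_{\om^2}\eta^2\|_\beta
+\|R^{\eta^1}-R^{\eta^2}\|_{\alpha+\beta}.
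\]

Let $\eta$ be controlled and $\|\zeta\|_\beta<\infty$. The integrals
$\int\eta\,d\bo$ and $\int\zeta\,d\br$ are the limits, as the mesh tends to
zero, of the Riemann sums of $\eta_s\om_{s,t}+\pa_\om\eta_s\uo_{s,t}$ and of
$\zeta_s\br_{s,t}$. These limits exist by Gubinelli \cite{Gubinelli} and Young
\cite{Young}; see also \cite[Lemma 4.2]{FH}. This fact gives \eqref{RDE} its
meaning, and it is the only result we quote. Let $A_{s,t}$ be the sum of the
two expressions. By \eqref{Chen},
\begin{equation}\label{deltaA}
A_{s,u}+A_{u,t}-A_{s,t}
=R^\eta_{s,u}\om_{u,t}+(\pa_\om\eta)_{s,u}\uo_{u,t}+\zeta_{s,u}\br_{u,t},
\end{equation}
which is $O(h^\gamma)$. So refining $[s,t]$ from $2^k$ to $2^{k+1}$ equal
pieces changes the Riemann sum by $O(2^{k(1-\gamma)}h^\gamma)$. Summing over
$k$,
\begin{equation}\label{local}
\int_s^t\eta\,d\bo+\int_s^t\zeta\,d\br
=\eta_s\om_{s,t}+\pa_\om\eta_s\uo_{s,t}+\zeta_s\br_{s,t}+O(h^\gamma).
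\end{equation}

Finally, $\theta\in\cC^2_{\bo,\ab}(E)$ means that $\theta$ and $\pa_\om\theta$
are controlled and that
\begin{equation}\label{Ito}
d\theta=\pa_\om\theta\,d\bo
+\big[D^\bo_t\theta+\tfrac12\pa_\om\pa_\om\theta\big]\,d\br
\end{equation}
for some symmetric $D^\bo_t\theta$ with $\|D^\bo_t\theta\|_\beta<\infty$.

\subsection{The coefficients}

Our \emph{data} are $\bo$, $g$, $f$ and a function $g'$, which plays the role
of $\pa_\om g$. Write $R^g_{s,t}:=g_{s,t}-g'_s\om_{s,t}$.

\begin{assum}\label{A}
There is a number $M$ such that the following functions of $y\in E$ exist, are
bounded by $M$ and are $M$-Lipschitz, for all $t$ in the first row and all
$s<t$ in the second:
\begin{equation}\label{list}
\begin{gathered}
g_t,\quad \pa_yg_t,\quad \pa^2_{yy}g_t,\quad g'_t,\quad \pa_yg'_t,\quad
f_t,\quad \pa_yf_t;\\
\frac{(\pa_yg)_{s,t}}{h^\beta},\quad \frac{g'_{s,t}}{h^\beta},\quad
\frac{f_{s,t}}{h^\beta},\quad \frac{R^g_{s,t}}{h^{\alpha+\beta}},\quad
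\frac{\om_{s,t}}{h^\alpha},\quad \frac{\uo_{s,t}}{h^{2\alpha}}.
\end{gathered}
\end{equation}
\end{assum}

The last two functions are constant in $y$. The \emph{distance} $\rho$ between
two sets of data is the supremum of $|\varphi^1(y)-\varphi^2(y)|$ over all $y$,
all times and all entries $\varphi$ of \eqref{list}.

The remainder of this section only checks that the hypotheses of \cite{KZ} are
covered. Let $\|\varphi\|_k$, $k=1,2$, be the sum of the supremum norms of
$\pa_y^i\varphi$, $0\le i\le k$. For $\varphi$ in the class
$\cC^{1,2}_{\om,\ab}$ of \cite{KZ}, the paths $\varphi(\cdot,y)$ and
$\pa_y\varphi(\cdot,y)$ are controlled, their path derivatives are continuous
in $y$, and
\[
\|\varphi\|_{2,\om,\ab}:=\|\varphi\|_2+\|\pa_\om\varphi\|_1
+\sup_y\big[\|\varphi(\cdot,y)\|_{\om,\ab}
+\|\pa_y\varphi(\cdot,y)\|_{\om,\ab}\big]<\infty.
\]
The condition $g\in\cC^{2,3}_{\om,\ab}$ requires, among other things, that
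$g$, $\pa_\om g$ and $\pa_yg$ lie in $\cC^{1,2}_{\om,\ab}$, and
$\|g\|_{3,\om,\ab}$ is the sum of their three norms. The condition
$f\in\cC^k_\beta$ requires $\pa_y^if$, $0\le i\le k$, to be bounded and
$\beta$-H\"older in $t$, uniformly in $y$, and $\|f\|_{k,\beta}$ is the sum of
these bounds.

\begin{rem}
(i) The formula for $\|f\|_{k,\beta}$ in \cite[Definition 3.1]{KZ} displays
only the H\"older seminorms. The supremum norms are used in the proof there and
have to be included. Otherwise $g=0$, $f=y^2$, $\br_t=t$ would be admitted, and
solutions could explode.

(ii) It is a standing convention of \cite{KZ} that path derivatives are unique,
and $\bo$ is assumed truly rough there for that purpose. The classes above are
understood with this convention. Assumption \ref{A} does not require it.
\end{rem}

\begin{lem}\label{lem-KZ}
If $g\in\cC^{2,3}_{\om,\ab}$ and $f\in\cC^2_\beta$, then Assumption \ref{A}
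holds with $g'=\pa_\om g$ and with $M$ depending only on $\ab$, $T$, the
dimensions, $\|g\|_{3,\om,\ab}$, $\|f\|_{2,\beta}$ and $\|\bo\|_\alpha$. For two
such sets of data, $\rho\le C\Delta I$, where $\Delta$ denotes differences and
\[
\Delta I:=\|\Delta g\|_2+\|\Delta g'\|_1
+\sup_y\big[d_\ab(g^1,g^2)+d_\ab(\pa_yg^1,\pa_yg^2)\big]
+\|\Delta f\|_{1,\beta}+\|\Delta\bo\|_\alpha
\]
is the distance used in \cite[Theorem 4.3]{KZ}.
\end{lem}

\begin{proof}
Let $\varphi\in\cC^{1,2}_{\om,\ab}$. The path
$\varphi(\cdot,y+z)-\varphi(\cdot,y)
=\int_0^1\pa_y\varphi(\cdot,y+\lambda z)z\,d\lambda$
has the path derivative
$\int_0^1\pa_\om[\pa_y\varphi(\cdot,y+\lambda z)z]\,d\lambda$. By uniqueness
this equals $\pa_\om\varphi(\cdot,y+z)-\pa_\om\varphi(\cdot,y)$. Letting
$z\to0$ shows that $\pa_y$ and $\pa_\om$ commute on $\varphi$, so
$\pa_yR^\varphi=R^{\pa_y\varphi}$. Hence $h^{-\alpha-\beta}R^\varphi_{s,t}$ is
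bounded and Lipschitz in $y$, and then so is
$h^{-\beta}\varphi_{s,t}=h^{-\beta}(\pa_\om\varphi_s\om_{s,t}+R^\varphi_{s,t})$.
Take $\varphi=g,\ \pa_\om g,\ \pa_yg$. The other entries of \eqref{list}, and
their derivatives in $y$, are bounded directly by the given norms.

Similarly, $\Delta I$ directly bounds the difference of every entry except
$h^{-\beta}(\pa_yg)_{s,t}$. For that entry use
$(\pa_yg)_{s,t}=\pa_y(g'_s\om_{s,t})+R^{\pa_yg}_{s,t}$.
\end{proof}

\section{Estimates for pairs of paths}

Define $G$ by $G_t(y)v:=g'_t(y)v+\pa_yg_t(y)[g_t(y)v]$ for $v\in\R^d$. We
collect the terms of order $h^{2\alpha}$ by writing $F:=(G,f)$, $W:=(\uo,\br)$
and $FW:=G\uo+f\br$. For any $E$-valued function $x$ on a subset of $[0,T]$,
define its \emph{local error} $J=J(x)$ by
\begin{equation}\label{J}
x_{s,t}=g_s(x_s)\om_{s,t}+F_s(x_s)W_{s,t}+J_{s,t},
\end{equation}
and put
\begin{equation}\label{PQ}
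P_{s,t}:=g_t(x_t)-g_s(x_s)-G_s(x_s)\om_{s,t},\qquad
Q_{s,t}:=F_t(x_t)-F_s(x_s).
\end{equation}
The algebraic identity \eqref{deltaA}, with $g(\cdot,x)$, $G(\cdot,x)$,
$f(\cdot,x)$ in place of $\eta$, $\pa_\om\eta$, $\zeta$, becomes
\begin{equation}\label{delta}
J_{s,t}=J_{s,u}+J_{u,t}+P_{s,u}\om_{u,t}+Q_{s,u}W_{u,t},\qquad s<u<t.
\end{equation}

\subsection{A norm on pairs}

Fix two sets of data that satisfy Assumption \ref{A} and are at distance
$\rho$. For the wellposedness theorem the two sets are equal and $\rho=0$. Each
quantity is now a pair $a=(a^1,a^2)$, and all operations are performed
componentwise. For example,
$g_s(x_s)\om_{s,t}=\big(g^1_s(x^1_s)\om^1_{s,t},\,g^2_s(x^2_s)\om^2_{s,t}\big)$.
Identities such as \eqref{delta} and Taylor's formula hold for pairs because
they hold in each component.

Let $\e>0$ with $\e\ge\rho$, and define the norm
\[
|a|_\e:=\max(|a^1|,|a^2|)+\e^{-1}|a^1-a^2|.
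\]
\emph{The constants $C$ never depend on $\e$.} Call a pair $y\in E\times E$
\emph{close} if $|y^1-y^2|\le\e$. The close pairs form a convex set. We have
two rules:
\begin{align}
|ab|_\e&\le C|a|_\e|b|_\e
&&\text{for each of our bilinear products};\label{rule1}\\
|\varphi(y)|_\e&\le 2M+1
&&\text{for $y$ close and $\varphi$ in \eqref{list}}.\label{rule2}
\end{align}
The first follows from $a^1b^1-a^2b^2=(a^1-a^2)b^1+a^2(b^1-b^2)$, and the
second from $|\varphi^1(y^1)-\varphi^2(y^2)|\le M\e+\rho$.

Now $G$, $\pa_yG$, $\br_{s,t}$ and
$G_{s,t}=g'_{s,t}+(\pa_yg)_{s,t}\,g_t+\pa_yg_s\,(g'_s\om_{s,t}+R^g_{s,t})$
are sums of products of entries of \eqref{list} and powers of $h$. So the two
rules give, for close $y$,
\begin{equation}\label{F}
|F_t(y)|_\e+|\pa_yF_t(y)|_\e\le C,\qquad |F_{s,t}(y)|_\e\le Ch^\beta,\qquad
|W_{s,t}|_\e\le Ch^{2\alpha}.
\end{equation}

A single path, with a single set of data, is a pair with equal components. Such
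a pair is always close, and $|\cdot|_\e=|\cdot|$ on it. The next two lemmas
therefore apply to single paths as well.

\subsection{The a priori estimate}

\begin{lem}\label{lem-Taylor}
If $x_s$ and $x_t$ are close pairs, then
\begin{gather}
|x_{s,t}|_\e\le Ch^\alpha+|J_{s,t}|_\e,\label{incr}\\
|P_{s,t}|_\e\le C\big(h^{\alpha+\beta}+|J_{s,t}|_\e\big),\qquad
|Q_{s,t}|_\e\le C\big(h^{\beta}+|J_{s,t}|_\e\big).\notag
\end{gather}
\end{lem}

\begin{proof}
We use \eqref{rule1}--\eqref{F} throughout. The bound \eqref{incr} follows from
\eqref{J}. Write $y:=x_s$, $z:=x_{s,t}$ and $j:=|J_{s,t}|_\e$. By convexity,
$y+\lambda z$ is close for $0\le\lambda\le1$. The bound on $Q$ follows from
\eqref{incr} and
\[
Q_{s,t}=\int_0^1\pa_yF_t(y+\lambda z)z\,d\lambda+F_{s,t}(y).
\]
Next, by \eqref{J} and the definition of $G$,
\[
P_{s,t}=S+(\pa_yg)_{s,t}(y)z
+\pa_yg_s(y)\big[F_s(y)W_{s,t}+J_{s,t}\big]+R^g_{s,t}(y),
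\]
where $S:=g_t(y+z)-g_t(y)-\pa_yg_t(y)z$. Each of the last three terms has norm
at most $C(h^{\alpha+\beta}+j)$. Finally,
\[
S=\int_0^1\big[\pa_yg_t(y+\lambda z)-\pa_yg_t(y)\big]z\,d\lambda
=\int_0^1(1-\lambda)\,\pa^2_{yy}g_t(y+\lambda z)[z,z]\,d\lambda .
\]
If $j\ge h^\alpha$, the first form gives $|S|_\e\le C|z|_\e\le Cj$. Otherwise
the second form gives $|S|_\e\le C|z|_\e^2\le Ch^{2\alpha}\le Ch^{\alpha+\beta}$.
\end{proof}

By a \emph{grid} of step $\tau$ we mean a set
$\pi=\{0,\tau,\dots,N\tau\}\subset[0,T]$.

\begin{lem}\label{lem-apriori}
Let $x$ be a pair of paths on a grid $\pi$ of step $\tau$, with $x_t$ close for
all $t\in\pi$. If $|J_{t,t+\tau}|_\e\le\kappa\tau$ at every step, then
\[
|J_{s,t}|_\e\le C(\kappa h+h^\gamma)\qquad\text{for all $s<t$ in $\pi$}.
\]
\end{lem}

\begin{proof}
By \eqref{delta} and Lemma \ref{lem-Taylor}, for $s<u<t$ in $\pi$,
\[
|J_{s,t}|_\e\le(1+Ch^\alpha)|J_{s,u}|_\e+|J_{u,t}|_\e+Ch^\gamma.
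\]
Let $h_k:=2^k\tau$ and
$a_k:=h_k^{-1}\max\{|J_{s,t}|_\e:\ s,t\in\pi,\ 0<t-s\le h_k\}$. An interval of
length in $(h_k,h_{k+1}]$ splits at $u=s+h_k\in\pi$ into two intervals of length
at most $h_k$. Hence
\[
a_0\le\kappa,\qquad a_{k+1}\le(1+Ch_k^\alpha)\,a_k+Ch_k^{\gamma-1}.
\]
Iterating and summing two geometric series, we get, as long as $h_k\le2T$,
\[
a_k\le\exp\Big(C\sum_{i<k}h_i^\alpha\Big)
\Big(\kappa+C\sum_{i<k}h_i^{\gamma-1}\Big)\le C\big(\kappa+h_k^{\gamma-1}\big).
\]
Given $s<t$ in $\pi$, take $k$ with $h\le h_k<2h$.
\end{proof}

\subsection{The choice of $\e$}

\begin{lem}\label{lem-compare}
There is $\delta>0$, depending on the same parameters as $C$, with the following
property. Let $x^1,x^2$ be paths on a grid $\pi$ of step $\tau\le\delta$. Suppose
that their local errors, each taken for its own data, satisfy
$|J^i_{t,t+\tau}|\le\mu\tau$ at every step, where $\mu\le1$. Then
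\[
\max_\pi|x^1-x^2|\le C\big(|x^1_0-x^2_0|+\rho+\mu\big).
\]
\end{lem}

\begin{proof}
For $t\in\pi$ let
\[
m_t:=\rho+\mu+\max_{\pi\cap[0,t]}|x^1-x^2|.
\]
Fix $t$ with $m_t>0$ and choose $\e:=m_t$. On $\pi\cap[0,t]$ the pair $x$ is
close, and $|J_{r,r+\tau}|_\e\le\mu\tau+2\mu\tau/\e\le3\tau$. By Lemma
\ref{lem-apriori} and \eqref{incr}, there is a constant $C_0$ such that
$|x_{s,r}|_\e\le C_0(r-s)^\alpha$ for $s<r\le t$ in $\pi$. In particular
$|x^1_r-x^2_r|\le|x^1_s-x^2_s|+C_0(t-s)^\alpha\e$, so
\[
m_t\le m_s+C_0(t-s)^\alpha m_t.
\]
This also holds if $m_t=0$. With $\delta:=(2C_0)^{-1/\alpha}$ we get
$m_t\le2m_s$ whenever $0\le t-s\le\delta$. Since $\tau\le\delta$, at most
$1+2T/\delta$ such moves cross the grid. Thus $m_t\le2^{1+2T/\delta}m_0$ for all
$t\in\pi$.
\end{proof}

\section{Rough differential equations}

A \emph{solution} of \eqref{RDE} is a controlled path $\theta$ for which the
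integrals are defined and the equation holds. That the integrals are defined
means that $\eta:=g(\cdot,\theta)$ is controlled and $\zeta:=f(\cdot,\theta)$ is
$\beta$-H\"older. If path derivatives are not unique, versions must be
specified, and we require $\pa_\om\theta=\eta$ and
$\pa_\om\eta=G(\cdot,\theta)$. If they are unique, as in \cite{KZ}, nothing more
is required. We first restate the equation in Davie's form.

\begin{lem}\label{lem-Davie}
Under Assumption \ref{A}, a path $\theta$ with $\theta_0=y_0$ solves \eqref{RDE}
if and only if $J_{s,t}(\theta)=O(h^\gamma)$. In that case
$\theta\in\cC^2_{\bo,\ab}(E)$, $\pa_\om\theta=g(\cdot,\theta)$, and
\begin{equation}\label{struct}
R^\theta_{s,t}=F_s(\theta_s)W_{s,t}+J_{s,t},\qquad
(\pa_\om\theta)_{s,t}=G_s(\theta_s)\om_{s,t}+P_{s,t}.
\end{equation}
\end{lem}

\begin{proof}
Suppose first only that $J_{s,t}=O(h^{2\alpha})$. Then Lemma \ref{lem-Taylor}
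gives $P_{s,t}=O(h^{\alpha+\beta})$ and $Q_{s,t}=O(h^\beta)$. So $\eta$ is
controlled with derivative $G(\cdot,\theta)$, and $\zeta$ is $\beta$-H\"older. By
\eqref{J} and \eqref{PQ}, $\theta$ is controlled with derivative $\eta$, and
\eqref{struct} holds.

If $\theta$ is a solution, then \eqref{local} gives
$J_{s,t}=[\pa_\om\eta_s-G_s(\theta_s)]\uo_{s,t}+O(h^\gamma)$. This is
$O(h^{2\alpha})$, so $\pa_\om\eta=G(\cdot,\theta)$ by the first paragraph, and
$J_{s,t}=O(h^\gamma)$.

Conversely, let $J_{s,t}=O(h^\gamma)$. The integrals are defined by the first
paragraph. By \eqref{local}, the two sides of \eqref{RDE} differ by a path that
starts at $0$ and has increments $O(h^\gamma)$. Since $\gamma>1$, this path
vanishes. As $\br$ is symmetric, \eqref{Ito} holds with $D^\bo_t\theta$ the
symmetric part of $(f-\frac12G)(\cdot,\theta)$.
\end{proof}

By Lemma \ref{lem-KZ}, the following theorem contains \cite[Theorem 4.2]{KZ},
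including the dependence of the constant on the data.

\begin{thm}\label{thm-well}
Let Assumption \ref{A} hold and $y_0\in E$. Then \eqref{RDE} has exactly one
solution $\theta$. It belongs to $\cC^2_{\bo,\ab}(E)$, and
\[
\|\theta\|_\alpha+\|\theta\|_{\om,\ab}\le C.
\]
\end{thm}

\begin{proof}
Let $\tau_n:=2^{-n}T$ and $\pi_n:=\{0,\tau_n,\dots,T\}$. We use Section 3 with
two equal sets of data.

{\it Step 1: existence.} Define the Milstein scheme $\theta^{(n)}$ on $\pi_n$ by
$\theta^{(n)}_0:=y_0$ and
\[
\theta^{(n)}_t:=\theta^{(n)}_s+g_s(\theta^{(n)}_s)\om_{s,t}
+F_s(\theta^{(n)}_s)W_{s,t},\qquad t=s+\tau_n.
\]
Its local error vanishes at every step. So Lemma \ref{lem-apriori}, for a single
path and $\kappa=0$, gives
\begin{equation}\label{Jn}
|J_{s,t}(\theta^{(n)})|\le Ch^\gamma\qquad\text{for $s<t$ in $\pi_n$}.
\end{equation}
Therefore, for $m\ge n$ and $n$ large, Lemma \ref{lem-compare} applies to
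$\theta^{(m)}$ and $\theta^{(n)}$ on $\pi_n$ with $\mu=C\tau_n^{\gamma-1}$:
\begin{equation}\label{Cauchy}
\max_{\pi_n}|\theta^{(m)}-\theta^{(n)}|\le C\tau_n^{\gamma-1}.
\end{equation}
Thus $\theta^{(n)}$ converges at each point of $\bigcup_n\pi_n$. By \eqref{Jn}
and \eqref{incr}, the limit $\theta$ satisfies there
\begin{equation}\label{Jtheta}
|J_{s,t}(\theta)|\le Ch^\gamma,\qquad |\theta_{s,t}|\le Ch^\alpha.
\end{equation}
Hence $\theta$ extends continuously to $[0,T]$. Since $g$, $F$, $\om$ and $W$ are
continuous, \eqref{Jtheta} holds for all $s<t$. By Lemma \ref{lem-Davie},
$\theta$ is a solution and lies in $\cC^2_{\bo,\ab}(E)$.

{\it Step 2: uniqueness.} By Lemma \ref{lem-Davie}, any two solutions satisfy
$|J_{s,t}|\le Kh^\gamma$ for some $K$. For $n$ large, Lemma \ref{lem-compare}
shows that they differ by at most $CK\tau_n^{\gamma-1}$ on $\pi_n$. Letting
$n\to\infty$, they agree on a dense set, and hence everywhere.

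{\it Step 3: the bound.} By \eqref{struct}, \eqref{Jtheta} and Lemma
\ref{lem-Taylor}, $|R^\theta_{s,t}|\le Ch^{2\alpha}$ and
$|(\pa_\om\theta)_{s,t}|\le Ch^\alpha$. Since $\beta\le\alpha$, this bounds
$\|\theta\|_{\om,\ab}$, while \eqref{Jtheta} bounds $\|\theta\|_\alpha$.
\end{proof}

Reading Step 3 in the norm $|\cdot|_\e$ gives stability. Again by Lemma
\ref{lem-KZ}, the result contains \cite[Theorem 4.3]{KZ}.

\begin{thm}\label{thm-stab}
Let two sets of data satisfy Assumption \ref{A} and be at distance $\rho$. Let
$\theta^1,\theta^2$ be the corresponding solutions, started at $y_0^1,y_0^2$.
Then
\[
\|\theta^1-\theta^2\|_\infty+d_\ab(\theta^1,\theta^2)
\le C\big(|y^1_0-y^2_0|+\rho\big).
\]
\end{thm}

\begin{proof}
By \eqref{Jtheta}, Lemma \ref{lem-compare} applies on $\pi_n$ with
$\mu=C\tau_n^{\gamma-1}$ for $n$ large. Letting $n\to\infty$ bounds the first
term. Next take any $\e>\|\theta^1-\theta^2\|_\infty+\rho$. Lemma
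\ref{lem-apriori} applies to the pair $\theta=(\theta^1,\theta^2)$ on $\pi_n$ with
$\kappa=C(1+2/\e)\tau_n^{\gamma-1}$. Letting $n\to\infty$ and using continuity,
we get $|J_{s,t}|_\e\le Ch^\gamma$ for all $s<t$. Then \eqref{struct} and Lemma
\ref{lem-Taylor} give $|R^\theta_{s,t}|_\e\le Ch^{2\alpha}$ and
$|(\pa_\om\theta)_{s,t}|_\e\le Ch^\alpha$. Hence
$d_\ab(\theta^1,\theta^2)\le C\e$. Let $\e$ decrease to
$\|\theta^1-\theta^2\|_\infty+\rho$.
\end{proof}

\begin{rem}
(i) Several hypotheses of \cite{KZ} are absent from Assumption \ref{A}. We do not
need $\pa_\om g$ to be controlled, $g$ to have a second order expansion in time,
or $\pa^2_{yy}g$ and $\pa^2_{yy}f$ to be H\"older continuous in time.

(ii) Letting $m\to\infty$ in \eqref{Cauchy} shows that the scheme converges to
the solution at the rate $\tau_n^{2\alpha+\beta-1}$.
\end{rem}

\end{document}
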